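\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\hex}{\mathrm{hex}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp rate of convergence in a honeycomb]{The sharp rate of convergence for the free path length in a honeycomb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the billiard in a regular hexagon with pockets of radius $\eps$ at the vertices. We prove that the probability that the free path is longer than $\xi/\eps$ approaches its limit with relative error $O(\eps)$, uniformly for all $\xi\geqslant 0$. This order is attained if and only if $\xi>\sqrt3/4$. In that range the second term of the asymptotic formula is $\eps$ times a nonzero almost periodic function of $\log\eps$, whose frequencies come from the Maass cusp forms of level $3$.
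\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $H_\eps$ be the regular hexagon of side $1$, deprived of the discs of radius $\eps$ about its vertices. A billiard particle leaves ${\bf x}\in H_\eps$ with unit speed in the direction $\omega$, and falls into one of these pockets at time $\tau_\eps^\hex({\bf x},\omega)$. By unfolding, $\tau^\hex_\eps$ is also the free path length in the Lorentz gas whose scatterers sit at the vertices of the honeycomb. Put
\[
\PP_\eps^\hex(\xi)=\frac{\big|\{({\bf x},\omega)\in H_\eps\times[0,2\pi]:\eps\tau^\hex_\eps({\bf x},\omega)>\xi\}\big|}{2\pi|H_\eps|},\qquad \xi\geqslant0 .
\]
Boca \cite{Bo} proved that
\begin{equation}\label{1.1}
\PP_\eps^\hex(\xi)=\Phi^\hex(\xi)+O_\delta\big(\eps^{\frac18-\delta}\big)
\end{equation}
for bounded $\xi$, where $\Phi^\hex$ is an explicit sum of forty terms and $\Phi^\hex(\xi)\asymp1/\xi$ for $\xi\geqslant1$. Our aim is to find the true size of the error in \eqref{1.1} and to remove the restriction on $\xi$.

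The exponent $\frac18$ also appears in the theorem of Boca and Zaharescu \cite{BZ} on the square lattice, a case studied further by Bykovskii and Ustinov \cite{BU}. Trajectories issuing from the center of the hexagon were treated by Boca and Gologan \cite{BG}. These works rest on bounds for Kloosterman sums. Using homogeneous dynamics, Marklof and Str\"ombergsson proved convergence, without a rate, for lattices in any dimension \cite{MS1} and for cut-and-project sets \cite{MS3}. The latter paper covers the honeycomb, also for almost every fixed starting point. For lattices, Li \cite{Li} made this approach effective, with an unspecified power of $\eps$. We know of no earlier improvement of \eqref{1.1}, and of no determination of the optimal rate for a periodic Lorentz gas.

Let $\frac14+r_j^2$, $r_j>0$, be the Laplace eigenvalues of the Maass cusp forms for $\Gamma_0(3)$. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of the Riemann zeta function. We prove

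\begin{theorem}\label{T1}
{\rm (i)} As $\eps\to0^+$, uniformly for $\xi\in[0,\infty)$,
\begin{equation}\label{1.2}
\PP_\eps^\hex(\xi)=\Phi^\hex(\xi)\big(1+O(\eps)\big).
\end{equation}
Moreover $\Phi^\hex(\xi)=\frac{3\sqrt3}{4\pi^2\xi}+O(\xi^{-2})$ as $\xi\to\infty$.

{\rm (ii)} For every $\xi>\frac{\sqrt3}4$,
\begin{equation}\label{1.3}
\PP_\eps^\hex(\xi)=\Phi^\hex(\xi)+\eps\,\Psi_\xi\Big(\log\frac1\eps\Big)+o(\eps),\qquad
\Psi_\xi(t)=\Re\sum_j c_j(\xi)e^{2ir_jt},
\end{equation}
where $\sum_j|c_j(\xi)|<\infty$ and $\Psi_\xi$ is not identically zero. In particular
\begin{equation}\label{1.4}
\liminf_{\eps\to0^+}\frac{\PP_\eps^\hex(\xi)-\Phi^\hex(\xi)}{\eps}<0<\limsup_{\eps\to0^+}\frac{\PP_\eps^\hex(\xi)-\Phi^\hex(\xi)}{\eps}.
\end{equation}

{\rm (iii)} For $0<\xi\leqslant\frac{\sqrt3}4$ one has $\Phi^\hex(\xi)=1-\frac{8\xi}{3\sqrt3}+\frac{23\xi^2}{3\pi^2}$, and $\PP_\eps^\hex(\xi)-\Phi^\hex(\xi)=o(\eps)$. For every $\delta>0$ this difference is $O(\eps^{2-\Theta-\delta})$, and it is not $O(\eps^{\frac32+\delta})$.
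\end{theorem}

Thus \eqref{1.2} is best possible, and the order $\eps$ is attained exactly when $\xi>\frac{\sqrt3}4$. Below this threshold we do not determine the exact exponent unconditionally. It equals $\frac32$ on the Riemann Hypothesis. The bound $\Theta\leqslant\frac78$ announced in the preprint \cite{OA}, which is not used here, would make it at least $\frac98$. A formal link between the zeros of $\zeta$ and the tail of the free path distribution for a lattice was pointed out by Dettmann \cite{De}.

In Section \ref{S2} we sort the free paths according to the two scatterers at their ends. This turns $\PP^\hex_\eps(\xi)$ into a Poincar\'e series for $\Gamma_0(3)$, evaluated at the elliptic point, and gives the three-term formula \eqref{2.10} for $\Phi^\hex$. The weights that occur are honeycomb analogs of the integrated collision kernel of a planar lattice \cite{BU,CG,MS2}. The spectral expansion of such series goes back to the work of Bykovskii \cite{By} and Hejhal \cite{He} on roots of quadratic congruences. Almost periodic second terms are familiar from the hyperbolic circle problem \cite{PR}, and from averages of smooth functions over large circles on compact hyperbolic surfaces \cite{CR}.

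Two difficulties are specific to our problem. The weights are discontinuous and concentrate as $\xi\to\infty$, while \eqref{1.2} leaves no room even for a logarithm. This is dealt with in Sections \ref{S3} and \ref{S4}. Secondly, we have no way of showing that a given coefficient $c_j(\xi)$ is nonzero. In Section \ref{S5} we show instead that, without the cusp forms, the spectral expansion would be too smooth in $\eps$ to account for the corners produced by the pairs of scatterers at distance $\sqrt p$, $p$ prime. This step uses the theorem of Duke, Friedlander and Iwaniec \cite{DFI}.

\section{From free paths to an orbit of $\Gamma_0(3)$}\label{S2}

Throughout, $x_+=\max\{x,0\}$, $e(x)=e^{2\pi ix}$, and $\delta>0$ is arbitrarily small, not necessarily the same at each occurrence. Set
\[
D=\frac{\sqrt3}2,\qquad \xi'=\frac\xi D,\qquad d(a)=\operatorname{dist}\big(a,\tfrac1{12}\Z\big).
\]
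Fix a smooth even function $\psi_0$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $\psi(x)=\psi_0(x)-\psi_0(2x)$.

\subsection{The orbit}
Let $\jj=e^{i\pi/3}$. The lattice $\Lambda=\Z+\Z\jj\subset\C$ has covolume $D$. Define $\chi:\Lambda\to\Z/3\Z$ by $\chi(m+n\jj)=m-n$. Its kernel is the prime ideal of norm $3$. After a translation, the vertex set of the honeycomb is
\[
\VV=\{w\in\Lambda:\chi(w)\neq-1\}.
\]
The points of $\VV$ visible from $0$ are the primitive vectors $v$ with $\chi(v)\in\{0,1\}$, and the vectors $2v$ with $v$ primitive and $\chi(v)=-1$.

Let $z_0=\frac{1+\jj}3$, $y_0=\Im z_0=\frac D3$, and $\CC=\Gamma_\infty\backslash\Gamma_0(3)$, where $\Gamma_\infty$ is the stabilizer of $\infty$. For $\gamma\in\CC$ write
\[
\gamma z_0=a_\gamma+\frac{iy_0}{n_\gamma},\qquad a_\gamma\in\R/\Z .
\]
Consider the positively oriented bases $(v,u)$ of $\Lambda$. Those with $\chi(v)=0$ form the $\Gamma_0(3)$-orbit of $(2-\jj,1)$, and they satisfy $u/v=\gamma z_0$, $|v|^2=3n_\gamma$. Those with $\chi(u)=0$ are given by $v=\gamma_{21}z_0+\gamma_{22}$, $u=3(\gamma_{11}z_0+\gamma_{12})$ with $\gamma\in\Gamma_0(3)$, and they satisfy $u/v=3\gamma z_0$, $|v|^2=n_\gamma$. In both cases the coset of $\gamma$ corresponds to the pair $\pm v$. Hence each $\gamma\in\CC$ accounts for four visible points $w$, of length $|w|=\kappa\sqrt{n_\gamma}$:
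\begin{itemize}
\item one point $w=v$ with $\chi(v)=1$ and $\Re(u/v)=3a_\gamma$, for which $\kappa=1$;
\item two points $w=v$ with $\chi(v)=0$ and $\Re(u/v)=a_\gamma$, for which $\kappa=\sqrt3$;
\item one point $w=2v$ with $\chi(v)=-1$ and $\Re(u/v)=3a_\gamma$, for which $\kappa=2$.
\end{itemize}
The index $\kappa$ will always run over $\{1,\sqrt3,2\}$.

Since $\sum_{v\in\Lambda\setminus\{0\}}|v|^{-2s}=6\zeta(s)L(s,\chi_{-3})$, we have
\begin{equation}\label{2.1}
Z(s):=\sum_{\gamma\in\CC}n_\gamma^{-s}=\frac{3\zeta(s)L(s,\chi_{-3})}{(1+3^{-s})\zeta(2s)} .
\end{equation}
The only pole in $\Re s\geqslant\frac12$ is $s=1$, with residue $3D/\pi$. The Weyl bound for $\zeta(s)$, the convexity bound for $L(s,\chi_{-3})$ and the usual bound for $1/\zeta(2s)$ (see \cite{Ti}) give
\begin{equation}\label{2.2}
Z(\tfrac12)=0,\qquad Z(s)\ll|s|^{\frac5{12}+\delta}\quad\text{for }\Re s\geqslant\tfrac12,\ |s-1|\geqslant\tfrac12 .
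\end{equation}
For a function $f$ on $(0,\infty)\times\R/\Z$ put
\[
\Sm_Q(f)=\sum_{\gamma\in\CC}f\Big(\frac{\sqrt{n_\gamma}}Q,a_\gamma\Big),\qquad \overline f(x)=\int_0^1f(x,a)\,da,\qquad f^\flat=f-\overline f .
\]

\begin{lemma}\label{L1}
Let $F$ be Lipschitz on $[0,\infty)$ and zero on $[C,\infty)$, and suppose that $F'$ has total variation at most $C$. Then $f(x)=F(x)/x$ satisfies
\[
\Sm_Q(f)=\frac{6D}\pi Q^2\int_0^\infty f(x)\,x\,dx+O_C(Q).
\]
For fixed $F$ the error is $o(Q)$ as $Q\to\infty$.
\end{lemma}

\begin{proof}
Mellin inversion and two integrations by parts give
\begin{equation}\label{2.3}
\Sm_Q(f)=\frac1{2\pi i}\int_{(2)}\frac{Z(s)Q^{2s}}{s(2s-1)}\bigg(\int_0^\infty x^{2s}\,dF'(x)\bigg)ds .
\end{equation}
Move the contour to $\Re s=\frac12$. By \eqref{2.2} the new integral converges absolutely. It is therefore $O_C(Q)$, and it is $o(Q)$ by the Riemann--Lebesgue lemma.
\end{proof}

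\begin{lemma}\label{L2}
If $n_\gamma\geqslant24$ then $d(a_\gamma)>0$. For large $Q$,
\[
\sum_{n_\gamma\asymp Q^2}d(a_\gamma)^{-1}\ll Q^2\log Q,\qquad\sum_{n_\gamma\asymp Q^2}d(a_\gamma)^{-2}\ll Q^3 .
\]
\end{lemma}

\begin{proof}
Take the basis with $u/v=3\gamma z_0$. Let $k$ be the integer nearest to $4\Re(u/v)$, and put $v'=4u-kv\in\Lambda\setminus\{0\}$. Then $|v'|^2=144\,d(a_\gamma)^2n_\gamma+12/n_\gamma$, so that $d(a_\gamma)\asymp|v'|/\sqrt{n_\gamma}$ for $n_\gamma\geqslant24$. In particular $|v'|\ll Q$. Given $v'$, the relation $\det(v,v')=4D$ confines $v$ to a line parallel to $v'$, on which the lattice points are at least $|v'|/4$ apart. This leaves $O(Q/|v'|)$ choices for $v$. The two sums are thus $\ll\sum_{v'}(Q/|v'|)^2$ and $\ll\sum_{v'}(Q/|v'|)^3$.
\end{proof}

\subsection{The weights}
For $(q_0,q_1)\in[-1,1]^2$ let $\ell(\beta)=(1-\beta)q_0+\beta q_1$. Given $\sigma>0$ and a list of pairs $(\beta,b)$, consider the polygon
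\begin{equation}\label{2.4}
\Pi(\sigma)=\big\{(q_0,q_1)\in[-1,1]^2:\ \sgn(b)\,\ell(\beta)<|b|\sigma-1\ \text{ for every listed }(\beta,b)\big\}.
\end{equation}
It increases with $\sigma$. For $x>0$ and $0<a<\frac12$ we use the following data.
\begin{equation}\label{2.5}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\kappa&\sigma&0<a<\frac13&\frac13<a<\frac12\\ \hline
1&1/x&(3a,1),\ (1-3a,-1)&(6a-2,2),\ (3-6a,-2)\\
\sqrt3&1/(\sqrt3x)&(a,1),\ (1-2a,-2)&(a,1),\ (1-2a,-2)\\
2&1/x&(\frac{3a}2,1),\ (1-\frac{3a}2,-1)&(\frac{3a}2,1),\ (1-\frac{3a}2,-1),\ (\frac{3a-1}2,1),\ (\frac{3-3a}2,-1)
\end{array}
\end{equation}
Let $W_\kappa(x,a)$ be the area of $\Pi(\sigma)$ for $\kappa=1,2$, and twice this area for $\kappa=\sqrt3$. Extend $W_\kappa$ to an even $1$-periodic function of $a$, using one-sided limits at the remaining points. Clearly
\begin{equation}\label{2.6}
W_\kappa(x,a)=4,\ 8,\ 4\quad\text{for }\kappa=1,\ \sqrt3,\ 2\text{ respectively, if }\kappa x\leqslant\tfrac12 .
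\end{equation}
The next lemma is elementary and is proved in the Appendix.

\begin{lemma}\label{L3}
As $x\to\infty$, $\sum_\kappa\kappa\overline W_\kappa(x)=2x^{-3}+O(x^{-4})$, and each $\overline W_\kappa(x)$ is a constant multiple of $x^{-3}$ up to $O(x^{-4})$.

Let $K\subset(0,\infty)$ be a compact interval, $L\geqslant1$, and $U(x,a)=L^2W_\kappa(Lx,a)$ for $x\in K$. The following hold, with constants depending only on $K$.

{\rm (a)} $U$ is continuous except at $a\equiv\pm\frac13$, and $U=0$ unless $d(a)\ll1/L$.

{\rm (b)} Where $d(a)>0$, the gradient of $U$ is locally Lipschitz, and almost everywhere
\[
|U|+|U_x|+\frac{|U_a|}L\ll1,\qquad|U_{xx}|+|U_{xa}|+\frac{|U_{aa}|}L\ll\frac1{d(a)} .
\]

{\rm (c)} For almost every $a$, the bounds in {\rm (b)} also hold for the total variation over $x\in K$ of each of these functions.
\end{lemma}

In particular $W_\kappa+x|\partial_xW_\kappa|\ll(1+x)^{-2}$. Define
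\[
h^-_\xi(x,a)=\sum_\kappa W_\kappa(x,a)\Big(\frac{\xi'}{\kappa x}-1\Big)_+,\qquad h^+_\xi(x,a)=\sum_\kappa W_\kappa(x,a)\Big(1-\frac{\xi'}{\kappa x}\Big)_+ .
\]

\begin{lemma}\label{L4}
Let $\eps$ be small and $Q=D/\eps$. Uniformly for bounded $\xi$,
\begin{equation}\label{2.7}
\PP^\hex_\eps(\xi)=1-\frac43\xi'+\frac D{3\pi Q^2}\,\Sm_Q(h^-_\xi)+O(\eps^2),
\end{equation}
and uniformly for $\xi\geqslant2$,
\begin{equation}\label{2.8}
\big(1+O(\eps^2)\big)\,\PP^\hex_\eps(\xi)=\frac D{3\pi Q^2}\,\Sm_Q(h^+_\xi)+O\Big(\frac{\eps^2}\xi\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the invariant measure on the oriented lines that meet the scatterer at $0$, of total mass $4\pi\eps$. Let $\tau$ be the length of the free segment of such a line from this scatterer to the next one. The torus $\C/\ker\chi$ carries two scatterers, which are exchanged by a central symmetry. Decomposing its phase space into free segments (Santal\'o's formula), we get
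\[
\pi|H_\eps|\,\PP^\hex_\eps(\xi)=\int\Big(\tau-\frac\xi\eps\Big)_+d\mu=\pi|H_\eps|-4\pi\xi+\int\Big(\frac\xi\eps-\tau\Big)_+d\mu .
\]
The second equality uses the case $\xi=0$ of the first. The center $w$ of the next scatterer is visible from $0$, and $\big|\tau-|w|\big|\leqslant2\eps$. Let $\mu_w$ be the measure of the lines leading to $w$. We claim that
\begin{equation}\label{2.9}
\mu_w=\frac{\eps^2}{|w|}\bigg(|\Pi(\sigma)|+O\Big(\frac{\eps^2}{|w|^2(1+x)^2}\Big)\bigg),
\end{equation}
where $\Pi(\sigma)$ is given by \eqref{2.5} with $x=\sqrt{n_\gamma}/Q$ and $a=\operatorname{dist}(a_\gamma,\Z)$.

Note that $\sigma=D/(\eps|v|)$ in all three cases. A lattice point $P=kv+bu$ lies at signed height $bD/|v|$ above a point $\beta w$ of the line $\R w$. We call $b$ its row. Parametrize the lines going from the scatterer at $0$ to the one at $w$ by the signed distances $-\eps q_0$, $-\eps q_1$ of $0$ and $w$ from the line. If $\theta$ is the angle between the line and $w$, then
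\[
\sin\theta=\frac{\eps(q_1-q_0)}{|w|},\qquad d\mu=\frac{\eps^2\,dq_0\,dq_1}{|w|\cos\theta}.
\]
The signed distance of $P$ from the line is $\eps\lambda(P)$, where $\lambda(P)=b\sigma\cos\theta-\ell(\beta)$ is an affine function of $P$. Any two lattice points in the strip $|\lambda|\leqslant1$ differ by a vector making an angle $O(\eps)$ with the line. So a scatterer $P\in\VV$ blocks the passage from $0$ to $w$ exactly when $0<\beta<1$ and $|\lambda(P)|\leqslant1$. For $0<\beta<1$ we have $b\neq0$ and $\sgn(b)\lambda(P)>-1$. Hence such a $P$ fails to block exactly when the inequality in \eqref{2.4} holds with $\sigma\cos\theta$ in place of $\sigma$. Since $\cos\theta=1+O(\eps^2/|w|^2)$, formula \eqref{2.9} will follow from Lemma \ref{L3} and the monotonicity of $\Pi$, once we know that only the points listed in \eqref{2.5} need to be tested. If $n_\gamma<24$ then $\sigma$ is large and nothing blocks, so we may assume $d(a_\gamma)>0$.

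Let $P$ be a blocking point with $|b|$ minimal. The closed triangle $0wP$ lies in the strip, so its lattice points other than the vertices all have $\chi=-1$. Call them extra points. There is at most one of them. Indeed, $\chi$ is not constant on a unimodular triangle, so the extra points are collinear. Suppose that $A,B$ are two adjacent ones. Then $\chi=-1$ on the lattice line $AB$, and each vertex spans with $A,B$ a triangle containing no further lattice point. So the vertices lie on the two neighboring lattice lines, two on one and the third on the other. The side joining the first two has length at least $2|A-B|$. It therefore contains an extra point off the line $AB$, a contradiction.

By Pick's theorem only three possibilities remain:
\begin{itemize}
\item $|b|=1$;
\item $w=v$, $|b|=2$, and the midpoint of $0P$ or of $wP$ is an extra point;
\item $w=v$, $|b|=3$, and the centroid is an extra point. Then $\chi(P)=-\chi(w)$, so $\chi(w)=0$.
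\end{itemize}

Reflection in $\R w$ changes the signs of both $a_\gamma$ and $\chi(u)$. When $\chi(v)=0$, reflection in the perpendicular bisector of $[0,w]$ changes only the sign of $a_\gamma$. Neither affects $\mu_w$. We may therefore take $a_\gamma=a\in(0,\frac12)$, and $\chi(u)=1$ when $\kappa=\sqrt3$.

If $\kappa=2$, the points of $\VV$ in the rows $\pm1$ with $0<\beta<1$ are $u$ and $2v-u$, together with $u-v$ and $3v-u$ when $a>\frac13$.

If $\kappa=1$ and $a<\frac13$, the lattice points with $0<\beta<1$ in the rows $\pm1$ are $u$ and $v-u$. Both lie in $\VV$, which excludes $|b|=2$. If $a>\frac13$ they are $u-v,\ 2v-u\notin\VV$, and the rows $\pm2$ provide $2u-2v,\ 3v-2u\in\VV$.

If $\kappa=\sqrt3$, the rows $-1$ and $2$ are missing from $\VV$, and the candidates are $u$, $v-2u$ and $2v-3u$. If the first two do not block, then $\lambda(2v-3u)=\lambda(v-2u)+\lambda(v)-\lambda(u)<-1$, so the third does not block either.

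This is the list \eqref{2.5}, and \eqref{2.9} is proved. Now replace $\tau$ by $|w|$ and $\mu_w$ by its main term in the two integrals above. In the second integral this costs $O(\eps^2+\xi\eps^3\sum_w|w|^{-3})$. In the first, since $\mu_w\ll|w|^{-3}$, it costs $O(\eps\sum_{|w|\gg\xi/\eps}|w|^{-3})=O(\eps^2/\xi)$. The lemma follows, because $\xi/(\eps|w|)=\xi'/(\kappa x)$ and $|H_\eps|=3D-2\pi\eps^2$.
\end{proof}

\subsection{The main estimate}
The following result is proved in Sections \ref{S3} and \ref{S4}.

\begin{theorem}\label{T2}
Let $g$ be a real Lipschitz function on $(0,\infty)$, supported in a compact interval $K$, such that $g'$ has total variation at most $C$. Let $L\geqslant1$ and
\[
f(x,a)=g(x)L^2W_\kappa(Lx,a).
\]
Then for $Q\geqslant Q_0(K)$, uniformly in $L$,
\[
\Sm_Q(f)=\frac{6D}\pi Q^2\int_0^\infty\overline f(x)\,x\,dx+O_{K,C}(Q).
\]
For fixed $f$ the error equals $Q\Psi_f(\log Q)+o(Q)$, where $\Psi_f(t)=\Re\sum_jc_je^{2ir_jt}$ with $\sum_j|c_j|<\infty$.
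\end{theorem}

\begin{proof}[Proof of Theorem \ref{T1}, except that $\Psi_\xi\not\equiv0$]
Split $h^-_\xi=\psi_0(8x)h^-_\xi+(1-\psi_0(8x))h^-_\xi$. By \eqref{2.6} the first part does not depend on $a$, and Lemma \ref{L1} applies to it. The second part, which we call $f_\xi$, is a sum of three functions as in Theorem \ref{T2} with $L=1$. Hence \eqref{2.7} gives $\PP^\hex_\eps(\xi)=\Phi^\hex(\xi)+O(\eps)$ uniformly for bounded $\xi$, where
\begin{equation}\label{2.10}
\Phi^\hex(\xi)=1-\frac43\xi'+\frac3{2\pi^2}\sum_\kappa\int_0^{\xi'/\kappa}\overline W_\kappa(x)\Big(\frac{\xi'}\kappa-x\Big)dx .
\end{equation}
It also gives \eqref{1.3}, with $\Psi_\xi(t)=\frac1{3\pi}\Psi_{f_\xi}(t+\log D)$.

Let $\xi\geqslant2$. Then $h^+_\xi$ is supported in $x\geqslant1$, so
\[
h^+_\xi(x,a)=\sum_\kappa\sum_{L=1,2,4,\dots}L^{-2}f_{\kappa,L}\Big(\frac xL,a\Big),\qquad f_{\kappa,L}(x,a)=\psi(x)\Big(1-\frac{\xi'}{\kappa Lx}\Big)_+L^2W_\kappa(Lx,a).
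\]
Only $L\gg\xi$ contribute, and Theorem \ref{T2} applies to $\Sm_{QL}(f_{\kappa,L})$ with absolute $K$ and $C$. The errors add up to $O(\sum_{L\gg\xi}L^{-2}QL)=O(Q/\xi)$. So \eqref{2.8} gives $\PP^\hex_\eps(\xi)=\Phi^\hex(\xi)+O(\eps/\xi)$, with
\[
\Phi^\hex(\xi)=\frac3{2\pi^2}\sum_\kappa\int_{\xi'/\kappa}^\infty\overline W_\kappa(x)\Big(x-\frac{\xi'}\kappa\Big)dx=\frac3{2\pi^2\xi'}+O(\xi^{-2})
\]
by Lemma \ref{L3}. As $\Phi^\hex$ is nonincreasing, $\Phi^\hex(\xi)\asymp(1+\xi)^{-1}$, and (i) follows.

In (ii), $\Psi_\xi$ is a real almost periodic function of mean zero. If it is not identically zero, it takes values of both signs, and it comes arbitrarily close to each of its values for arbitrarily large $t$. This gives \eqref{1.4}. That $\Psi_\xi\not\equiv0$ is shown in Section \ref{S5}.

In (iii) we have $\xi'\leqslant\frac12$. The formula for $\Phi^\hex$ follows from \eqref{2.6} and \eqref{2.10}. The function $h_\xi^-$ does not depend on $a$, so the error is $o(\eps)$ by Lemma \ref{L1}. Formula \eqref{2.3} now reads
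\[
\Sm_Q(h^-_\xi)=\frac1{2\pi i}\int_{(2)}4(1+2\cdot3^{-s}+4^{-s})Z(s)\frac{(Q\xi')^{2s}}{s(2s-1)}\,ds .
\]
If $\Theta<1$, move the contour to $\Re s=\frac{\Theta+\delta}2$, where $1/\zeta(2s)\ll|s|^\delta$ and $\zeta(s)L(s,\chi_{-3})\ll|s|^{3/4}$. This gives the error $O(\eps^{2-\Theta-\delta})$, which is trivial if $\Theta=1$. Conversely, on taking Mellin transforms in $Q$, an error $O(\eps^{3/2+\delta})$ would make the integrand holomorphic on $\Re s=\frac14$. But it has a pole at $s=\frac14+i\,7.067\ldots$, which is half the first zero of $\zeta$. Indeed, the lowest nonreal zeros of $\zeta(s)$ and $L(s,\chi_{-3})$ have ordinates $14.13\ldots$ and $8.03\ldots$, and $|\Im(2\cdot3^{-s})|>1>|4^{-s}|$ at this point.
\end{proof}

\section{Some spectral estimates}\label{S3}

We first recall standard facts about $\Gamma_0(3)$, for which we refer to \cite{Iw}. The residual spectrum consists of the constants. Every cuspidal eigenvalue exceeds $\frac14$, by Roelcke's bound \cite[Chapter 11]{Iw}. Let $\phi$ run over an orthonormal basis of Maass cusp forms, with counting measure, and over the Eisenstein series $E_\infty(\cdot,\frac12+ir)$, $E_0(\cdot,\frac12+ir)$, $r>0$, with the measure $dr/2\pi$. We write $d\phi$ for the resulting measure and $r=r_\phi>0$ for the spectral parameter. The nonconstant part of the Fourier expansion of $\phi$ is
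\[
\sqrt y\sum_{m\neq0}\rho_\phi(m)K_{ir}(2\pi|m|y)e(mx),\qquad\text{and we put}\quad\nu_\phi(m)=\frac{|\Gamma(1+ir)|}{1+r}\,\overline{\rho_\phi(m)} .
\]
For each $R=1,2,\dots$ the pre-trace formula gives the local Weyl bound
\begin{equation}\label{3.1}
\int_{R-1<r\leqslant R}|\phi(z)|^2\,d\phi\ll R,
\end{equation}
uniformly for $z$ in compact sets \cite[\S13.2]{Iw}.

The involution $z\mapsto-1/(3z)$ exchanges the two Eisenstein series and sends $z_0$ to $z_0-1$. So $E_0(z_0,s)=E_\infty(z_0,s)=y_0^sZ(s)$. The Fourier coefficients of these series are divisor sums divided by $\pi^{-s}\Gamma(s)\zeta(2s)(1-3^{-2s})$. Hence, by \eqref{2.2}, the Eisenstein series satisfy
\begin{equation}\label{3.2}
\Big(1+\frac1r\Big)|\phi(z_0)|\ll(1+r)^{\frac5{12}+\delta},\qquad\nu_\phi(m)\ll|m|^\delta(1+r)^{-\frac12+\delta}.
\end{equation}
For a function $X$ of $\phi$, and for $N\geqslant1$, put
\[
\|X\|_R=\int_{R-1<r\leqslant R}\Big(1+\frac1r\Big)|\phi(z_0)X(\phi)|\,d\phi,\qquad H(R,N)=R^{\frac12}N^{\frac12}+R^{\frac14}N .
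\]

The next lemma comes from a simple form of the spectral large sieve (compare \cite{DI,Ju}). We give a proof because we cannot afford a factor $N^\delta$.

\begin{lemma}\label{L5}
If $b_m\in C^1[R-1,R]$ and $|b_m|+|b_m'|\leqslant M$ for $0<|m|\leqslant2N$, then
\[
\Big\|\sum_{0<|m|\leqslant2N}b_m(r)\nu_\phi(m)\Big\|_R\ll MH(R,N).
\]
\end{lemma}

\begin{proof}
Since $|G(r)|\leqslant\int_{R-1}^R(|G|+|G'|)$ for any $C^1$ function $G$, we may assume that the $b_m$ are constants. By \eqref{3.1} and \eqref{3.2}, $\int_{R-1<r\leqslant R}(1+\frac1r)^2|\phi(z_0)|^2d\phi\ll R$. By the Cauchy--Schwarz inequality it is therefore enough to show that
\begin{equation}\label{3.3}
\int_{R-1<r\leqslant R}\Big|\sum_mb_m\nu_\phi(m)\Big|^2d\phi\ll\Big(1+\frac N{\sqrt R}\Big)\sum_m|b_m|^2 .
\end{equation}
We claim that there are $Y\asymp\sqrt R$ and a function $k$, of modulus $1$ on $[Y,eY]$ and zero elsewhere, such that
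\[
\bigg|\int_0^\infty k(y)K_{ir}(2\pi y)\frac{dy}y\bigg|\gg\frac{|\Gamma(1+ir)|}{1+r},\qquad R-1<r\leqslant R .
\]
For $y^2\leqslant r$ the power series gives $K_{ir}(2\pi y)=\Re\big(\Gamma(ir)(\pi y)^{-ir}\big)+O(|\Gamma(ir)|y^2/r)$. For large $R$ take $k(y)=y^{iR}$ and $Y=c\sqrt R$ with $c$ small. The integral of $y^{i(R-r)}dy/y$ then has modulus at least $2\sin\frac12$, and that of $y^{i(R+r)}dy/y$ is $O(1/R)$. For each of the finitely many remaining $R$ take $k=1$, and $Y$ so large that $K_{ir}(2\pi y)>0$ for $y\geqslant Y$ and $0\leqslant r\leqslant R$. This proves the claim.

Let $F(x+iy)=\sqrt y\sum_mb_mk(|m|y)e(mx)$ and $P(z)=\sum_{\gamma\in\CC}F(\gamma z)$. For every $z$, at most $O(1+N/Y)$ cosets satisfy $\Im\gamma z\geqslant Y/(2N)$, by \cite[Lemma 2.10]{Iw}. The Cauchy--Schwarz inequality and unfolding give
\[
\langle P,P\rangle\ll\Big(1+\frac NY\Big)\sum_m|b_m|^2,\qquad\langle P,\phi\rangle=\sum_mb_m\overline{\rho_\phi(m)}\int_0^\infty k(y)K_{ir}(2\pi y)\frac{dy}y .
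\]
Now \eqref{3.3} follows from Bessel's inequality.
\end{proof}

The jumps of the weights at $a=\pm\frac13$ require cancellation in $m$. It is provided by the functional equation behind the Voronoi formula.

\begin{lemma}\label{L6}
For either sign,
\[
\bigg\|\sum_{m\neq0}\psi\Big(\frac mN\Big)\frac{\sin(2\pi m/3)}m\,|m|^{\mp ir}\nu_\phi(m)\bigg\|_R\ll\Big(\frac RN\Big)^3 .
\]
\end{lemma}

\begin{proof}
The function $F(z)=\overline{\phi(z)}+\overline{\phi(-\bar z)}$ is invariant under $z\mapsto-\bar z$ and $z\mapsto z/(1-3z)$. Hence $F(\frac13+z)=F(\frac13+\frac1{9\bar z})$, and
\[
y\,\partial_xF\big(\tfrac13+iy\big)=-4\pi y^{\frac32}\sum_{m\geqslant1}m\sin\frac{2\pi m}3\Big(\overline{\rho_\phi(m)}+\overline{\rho_\phi(-m)}\Big)K_{ir}(2\pi my)
\]
is invariant under $y\mapsto1/(9y)$. It decays exponentially as $y\to\infty$, also for Eisenstein series. Put $L_\phi(s)=\sum_{m\geqslant1}(\nu_\phi(m)+\nu_\phi(-m))\sin(2\pi m/3)m^{-s}$. Taking the Mellin transform, we see that
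\[
\Big(\frac3\pi\Big)^s\Gamma\Big(\frac{s+1+ir}2\Big)\Gamma\Big(\frac{s+1-ir}2\Big)L_\phi(s)
\]
is entire, bounded in vertical strips, and invariant under $s\mapsto1-s$. In particular $L_\phi$ grows polynomially in vertical strips, by the Phragm\'en--Lindel\"of principle.

The sum in the lemma equals $\frac1{2\pi i}\int_{(2)}L_\phi(1\pm ir+z)\widetilde\psi(z)N^zdz$, where the Mellin transform $\widetilde\psi$ is entire and rapidly decreasing. Move the contour to $\Re z=-3$. By the functional equation and Stirling's formula the sum is $\ll N^{-3}R^{5/2}\sum_{m\neq0}|\nu_\phi(m)|\,|m|^{-3}$. Finally $\|\nu_\phi(m)\|_R\ll R^{1/2}|m|$ by Lemma \ref{L5}.
\end{proof}

\section{The contribution of the nonzero Fourier modes}\label{S4}

In this section $f$ is as in Theorem \ref{T2}, and implied constants depend only on $K$ and $C$. Put
\[
\widehat f(m,s)=\int_0^1\!\!\int_0^\infty f(x,a)\,x^{2s}e(-ma)\,dx\,da,\qquad S=1+|s| .
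\]

\begin{lemma}\label{L7}
For $m\neq0$ and $|\Re s|\leqslant2$,
\begin{equation}\label{4.1}
\widehat f(m,s)\ll\frac1{S^2}\min\Big\{\frac1L,\frac{\log2S}{|m|}\Big\}.
\end{equation}
Moreover $\widehat f(m,s)=J(s)\frac{\sin(2\pi m/3)}m+B(m,s)$, where $J$ and $B(m,\cdot)$ are entire and
\begin{equation}\label{4.2}
J(s)\ll\frac1{S^2},\qquad B(m,s)\ll\frac{\log(1+S+|m|/L)}{|m|\,S\,(S+|m|/L)} .
\end{equation}
The derivatives in $s$ satisfy the same bounds.
\end{lemma}

\begin{proof}
We work in $|\Re s|\leqslant3$, so that the last assertion follows from Cauchy's formula. Let $F(a)=\int f(x,a)x^{2s}dx$. By Lemma \ref{L3}, $F$ vanishes unless $d(a)\ll1/L$. One or two integrations by parts in $x$, with parts (b) and (c) of that lemma, give
\[
F(a)\ll\frac1{S^2},\qquad F'(a)\ll\min\Big\{\frac LS,\frac1{S^2d(a)}\Big\},\qquad F''(a)\ll\frac L{S\,d(a)} .
\]
Thus $\widehat f(m,s)\ll1/(LS^2)$. The even function $F$ is Lipschitz except for two opposite jumps, of size $O(S^{-2})$, at $\pm\frac13$. An integration by parts in $a$ gives the asserted decomposition, with
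\[
B(m,s)=\frac1{2\pi im}\int_0^1F'(a)e(-ma)\,da .
\]
The bound for $F'$ shows that this integral is $O(S^{-2}\log2S)$. This proves \eqref{4.1}, and also \eqref{4.2} when $|m|/L\leqslant S$. Otherwise, estimate the integral trivially where $d(a)\leqslant1/|m|$, and integrate by parts once more on the rest. The result is $\ll\frac L{S|m|}\log(2+|m|/L)$, as required.
\end{proof}

Write $Q=e^t$ and $V(t)=Q^{-1}\Sm_Q(f^\flat)$. From now on $N$ and $N_1$ denote powers of $2$. Let $f_N$ be obtained from $f$ by multiplying its $m$th Fourier coefficient in $a$ by $\psi(m/N)$, and let $V_N(t)=Q^{-1}\Sm_Q(f_N)$.

\begin{lemma}\label{L8}
For $Q\geqslant Q_0(K)$ and every $N_1$,
\begin{equation}\label{4.3}
V(t)=\sum_{N\leqslant N_1}\sum_\pm\int c_N^\pm(\phi)e^{\pm2irt}\,d\phi+\RR(t)+O\Big(\frac{Q^2}{N_1^2}\Big),\qquad\RR(t)=\int_{(-3/2)}G(s)e^{2st}\,ds .
\end{equation}
Here $c_N^\pm$ is independent of $t$ and $N_1$, the function $G$ is independent of $t$, and
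\begin{equation}\label{4.4}
G(s)\ll\big(N_1S^{-\frac94}+N_1^{\frac32}S^{-\frac52}\big)\log2S .
\end{equation}
The quantities $A(R,N)=\sum_\pm\int_{R-1<r\leqslant R}|c^\pm_N(\phi)|\,d\phi$ satisfy $A(R,N)\ll H(R,N)/(LR^2)$ and
\begin{equation}\label{4.5}
A(R,N)\ll\frac1{R^2}\min\Big\{\frac{H(R,N)}N,\frac{R^3}{N^3}\Big\}+\frac{H(R,N)\log(1+R+N/L)}{NR\,(R+N/L)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $f^\flat-\sum_{N\leqslant N_1}f_N=f-f*k$. The convolution is taken in $a\in\R$, and $k(a)=N_1k_0(N_1a)$, where $k_0$ is the even Schwartz function with Fourier transform $\psi_0$. By Lemma \ref{L3}, $f\ll1$ and $\partial_a^2f\ll d(a)^{-2}$. Therefore $f(x,a+h)+f(x,a-h)-2f(x,a)\ll h^2/d(a)^2$ for all real $h$, and so $f-f*k\ll(N_1d(a))^{-2}$. Lemma \ref{L2} gives
\[
V(t)=\sum_{N\leqslant N_1}V_N(t)+O(Q^2/N_1^2).
\]

Next, $V_N(t)=P(z_0)$, where $P(z)=\sum_{\gamma\in\CC}F(\gamma z)$ and $F(a+iy)=Q^{-1}f_N(Q^{-1}\sqrt{y_0/y},a)$. The function $P$ is continuous, compactly supported modulo $\Gamma_0(3)$, and orthogonal to the constants. We unfold, and insert the formula
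\[
K_{ir}(2y)=\frac1{8\pi i}\int_{(1)}\Gamma_r(s)y^{-s}ds,\qquad\Gamma_r(s)=\Gamma\Big(\frac{s+ir}2\Big)\Gamma\Big(\frac{s-ir}2\Big).
\]
This yields
\[
\langle P,\phi\rangle=\frac1{4\pi i\sqrt{y_0}}\int_{(1)}\Gamma_r(s)T_N(\phi,s)e^{2st}ds,\qquad T_N(\phi,s)=\sum_{m\neq0}\psi\Big(\frac mN\Big)\frac{\overline{\rho_\phi(m)}\,\widehat f(m,s)}{(\pi y_0|m|)^s}.
\]
Move the contour to $\Re s=-\frac32$, past the simple poles $s=\pm ir$, and substitute in the spectral expansion $P(z_0)=\int\langle P,\phi\rangle\phi(z_0)\,d\phi$. We obtain \eqref{4.3} with $G=\sum_{N\leqslant N_1}G_N$ and
\begin{equation}\label{4.6}
c_N^\pm(\phi)=\frac{\phi(z_0)\Gamma(\pm ir)T_N(\phi,\pm ir)}{\sqrt{y_0}},\qquad G_N(s)=\frac1{4\pi i\sqrt{y_0}}\int\phi(z_0)\Gamma_r(s)T_N(\phi,s)\,d\phi .
\end{equation}
The expansion is valid pointwise because it converges absolutely and locally uniformly. This follows from the estimates below, which for $r\geqslant1$ use only \eqref{3.1} about the point $z_0$.

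We have $|\Gamma(ir)|\overline{\rho_\phi(m)}=(1+\frac1r)\nu_\phi(m)$. After removal of the factor $(\pi y_0N)^{\mp ir}$, the remaining factor $(|m|/N)^{\mp ir}$ has bounded derivative in $r$. The bounds for $A(R,N)$ now follow from Lemmas \ref{L5} and \ref{L7}, with Lemma \ref{L6} as an alternative for the term containing $J(\pm ir)$.

For $\Re s=-\frac32$ and $R-1<r\leqslant R$, Stirling's formula gives
\[
\frac{(1+r)|\Gamma_r(s)|}{|\Gamma(1+ir)|}\ll\frac{R^{1/2}}{(R+S)^{5/4}(1+|R-S|)^{5/4}} .
\]
By \eqref{4.1}, Lemma \ref{L5} applies with $M\ll N^{1/2}S^{-2}\log2S$. Hence
\[
G_N(s)\ll\frac{N^{1/2}\log2S}{S^2}\sum_{R\geqslant1}\frac{RN^{1/2}+R^{3/4}N}{(R+S)^{5/4}(1+|R-S|)^{5/4}}\ll\big(NS^{-\frac94}+N^{\frac32}S^{-\frac52}\big)\log2S ,
\]
and \eqref{4.4} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{L3}, Lemma \ref{L1} applies to $\overline f$ uniformly in $L$, and it gives the main term. It remains to estimate $V(t)$. Since $H(R,N)\leqslant2R^{1/2}N$, the two bounds for $A(R,N)$ in Lemma \ref{L8} give
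\[
\sum_{R,N}A(R,N)\ll\sum_R\sum_{N\leqslant L}\frac N{LR^{3/2}}+\sum_R\frac{\log2R}{R^{3/2}}+\sum_{N>L}\Big(\frac LN\Big)^{\frac12}\log\frac{2N}L\ll1 ,
\]
uniformly in $L$. Take $N_1\asymp Q^{3/2}$ in \eqref{4.3}. Then $\RR(t)\ll Q^{-3}N_1^{3/2}\ll Q^{-3/4}$, and so $V(t)\ll1$.

For fixed $f$, the function $c^\pm=\sum_Nc_N^\pm$ is integrable, and
\[
V(t)=\sum_\pm\int c^\pm(\phi)e^{\pm2irt}d\phi+o(1).
\]
The Eisenstein part tends to $0$ by the Riemann--Lebesgue lemma. As $V$ is real, the theorem holds with
\begin{equation}\label{4.7}
\Psi_f(t)=\Re\sum_N\sum_\pm\sum_{\phi\text{ cuspidal}}c_N^\pm(\phi)e^{\pm2ir_\phi t}.
\end{equation}
\end{proof}

\section{Nonvanishing of the second term. The case $\xi>\sqrt3/4$}\label{S5}

Fix $\xi$ with $\xi'>\frac12$. Implied constants may now depend on $\xi$. By linearity, Section \ref{S4} applies to $f=f_\xi$ with $L=1$. Since $f_\xi^\flat=(h^-_\xi)^\flat$,
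\begin{equation}\label{5.1}
V(t)=e^{-t}\sum_\kappa\sum_{\gamma\in\CC}W^\flat_\kappa(e^{-t}\sqrt{n_\gamma},a_\gamma)\big(e^{t-t_{\kappa,\gamma}}-1\big)_+,\qquad t_{\kappa,\gamma}=\log\frac{\kappa\sqrt{n_\gamma}}{\xi'} .
\end{equation}
Let $Q$ be large and put
\[
I=[\log Q,\log Q+1],\qquad\eta=\frac1{Q^2\log^2Q},\qquad\Delta F(t)=F(t+\eta)-2F(t)+F(t-\eta).
\]
We denote by $\|\cdot\|$ the norm of $L^2(I)$. The two lemmas below together show that $\Psi_{f_\xi}\not\equiv0$, which completes the proof of Theorem \ref{T1}.

We use the following case of the theorem of Duke, Friedlander and Iwaniec \cite{DFI}. For any interval $\mathcal J\subset[0,1]$, the number of pairs $(p,k)$ with $p\leqslant X$ prime, $k/p\in\mathcal J$ and
\begin{equation}\label{5.2}
3k^2+3k+1\equiv0\pmod p
\end{equation}
is asymptotic to $|\mathcal J|\,X/\log X$.

\begin{lemma}\label{L9}
For large $Q$, $\|\Delta V\|\gg Q^{-3}(\log Q)^{-7/2}$.
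\end{lemma}

\begin{proof}
First, $W_1(\xi',\cdot)$ is not almost everywhere constant. If $\frac12<\xi'\leqslant1$, then by \eqref{2.5} it is less than $4$ on $(0,\frac13)$ and equal to $4$ on $(\frac13,\frac12)$. If $\xi'>1$, it is continuous on $(0,\frac13)$, vanishes at $\frac16$, and tends to $\xi'^{-2}$ at $0$. So $|W_1^\flat(\xi',a)|\gg1$ for $a$ in some interval.

Let $p>3$ be a prime for which \eqref{5.2} has a root $k$. Then $p$ splits in $\Lambda$, and there are six cosets with $n_\gamma=p$. For such a coset take the basis with $u/v=3\gamma z_0$. The integer $b=2\Re(u\bar v)$ satisfies $b^2+3=4p|u|^2$, and $|u|^2$ is divisible by $3$. Hence $b=3(2k'+1)$, where $k'$ is a root of \eqref{5.2}, that is, $k'\equiv k$ or $-1-k\pmod p$. Thus
\[
a_\gamma\equiv\frac b{6p}\equiv\pm\frac{2k+1}{2p}\pmod1 .
\]
As $W_1$ is even, $W_1^\flat(\xi',a_\gamma)$ takes the same value $w_p$ on all six cosets. Put $t_p=\log(\sqrt p/\xi')$. By the theorem just quoted, there are $\gg Q^2/\log Q$ primes for which $|w_p|\gg1$ and $t_p$ lies in the middle half of $I$.

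Take one of these primes, and let $|t-t_p|\leqslant\eta/2$. By \eqref{2.6}, only terms with $n_\gamma\asymp Q^2$ occur in \eqref{5.1}. The numbers $\kappa^2n_\gamma$ are integers and $\eta Q^2\to0$. Therefore $|t-t_{\kappa,\gamma}|\leqslant\eta$ holds only when $\kappa=1$ and $n_\gamma=p$. Since $W_1^\flat$ is Lipschitz in $x$, these six terms contribute
\[
6e^{-t_p}w_p\big(\eta-|t-t_p|\big)+O(\eta^2/Q)
\]
to $\Delta V(t)$. In every other term the last factor in \eqref{5.1} is smooth on $[t-\eta,t+\eta]$. By Lemma \ref{L3}, the second difference of $W_\kappa(e^{-t}\sqrt{n_\gamma},a)$ is $\ll\min\{\eta,\eta^2/d(a)\}$, and so that of $\overline W_\kappa(e^{-t}\sqrt{n_\gamma})$ is $\ll\eta^2\log Q$. By Lemma \ref{L2} the other terms contribute
\[
\ll\frac{\eta^2}Q\sum_{n_\gamma\asymp Q^2}\Big(\frac1{d(a_\gamma)}+\log Q\Big)\ll\eta^2Q\log Q=\frac\eta{Q\log Q} .
\]
Thus $|\Delta V|\gg\eta/Q$ on $\gg Q^2/\log Q$ disjoint subintervals of $I$ of length $\eta$. It follows that $\|\Delta V\|^2\gg\eta^3/\log Q$.
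\end{proof}

\begin{lemma}\label{L10}
If $\Psi_{f_\xi}\equiv0$, then $\|\Delta V\|\ll_\delta Q^{-\frac{31}{10}+\delta}$.
\end{lemma}

\begin{proof}
Apply \eqref{4.3} with one value $N_1\asymp Q^{13/5}$ for all $t$ within distance $1$ of $I$. By the hypothesis and \eqref{4.7},
\[
V(t)=\Re\big(\RR(t)+\mathcal E(t)-\mathcal T(t)\big)+O\big(Q^{-\frac{16}5}\big),
\]
where $\mathcal E$ is the Eisenstein part of the sum over $N\leqslant N_1$ in \eqref{4.3}, and $\mathcal T$ is the cuspidal part of the corresponding sum over $N>N_1$.

The operator $\Delta$ multiplies $e^{2st}$ by a factor $O(\min\{1,\eta S\}^2)$. By \eqref{4.4} and Plancherel's theorem,
\[
\|\Delta\RR\|\ll Q^{-3+\delta}\big(\eta^{\frac74}N_1+\eta^2N_1^{\frac32}\big)\ll Q^{-\frac{31}{10}+\delta}.
\]

For the other two terms we use the following inequality. Let $F(t)=\int_\R e^{2irt}dc(r)$, where the measure $|c|$ gives mass at most $m_R$ to the set $R-1\leqslant|r|\leqslant R$. Then
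\begin{equation}\label{5.3}
\|\Delta F\|^2\ll\sum_{R\geqslant1}\min\{1,\eta R\}^4\,m_R^2 .
\end{equation}
To see this, majorize the indicator function of $I$ by a function with compactly supported Fourier transform, and expand the square.

For $\mathcal E$, formulas \eqref{3.2}, \eqref{4.1} and \eqref{4.6} give $m_R\ll Q^\delta R^{\frac5{12}-\frac12-2+\delta}=Q^\delta R^{-\frac{25}{12}+\delta}$. Hence
\[
\|\Delta\mathcal E\|\ll Q^\delta\eta^{\frac{19}{12}}\ll Q^{-\frac{19}6+\delta}.
\]

For $\mathcal T$ we sum \eqref{4.5} over $N>N_1$. The first term of \eqref{4.5} contributes to $m_R$ at most
\[
O\big(RN_1^{-3}\big)\quad\text{if }R\leqslant N_1,\qquad O\big(R^{-\frac32}N_1^{-\frac12}+R^{-\frac74}\log R\big)\quad\text{if }R>N_1 .
\]
The second term contributes
\[
\ll\frac{\log^2(R+N_1)}{R+N_1}\Big(R^{-\frac12}N_1^{-\frac12}+R^{-\frac34}\Big).
\]
Now \eqref{5.3} gives
\[
\|\Delta\mathcal T\|\ll Q^\delta\big(N_1^{-\frac54}+\eta^{\frac14}N_1^{-1}\big)\ll Q^{-\frac{31}{10}+\delta}.\qedhere
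\]
\end{proof}

\section{Appendix. Proof of Lemma \ref{L3}}

By symmetry we may take $0<a<\frac12$. The area of $\Pi(\sigma)$ is continuous in $(\sigma,a)$ up to the ends of each of the two ranges in \eqref{2.5}. Since $W_\kappa$ is even and periodic, it can jump only at $a\equiv\pm\frac13$.

\subsection{Bounded $x$}
We prove (a) and (b) in the region $Lx\leqslant5$, where $L\ll_K1$. The polygon is bounded by at most eight lines $\ell(\beta_i)=c_i$, among them the sides of the square, for which $\beta_i\in\{0,1\}$. Each $\beta_i$ is affine in $a$, and each $c_i$ is affine in $\sigma$. Inspection of \eqref{2.5} shows that $|\beta_i-\beta_k|\gg d(a)$ for $i\neq k$, except for opposite sides of the square.

Parametrize the $i$th line by $y=q_1-q_0$. On it $\ell(\beta_k)=c_i+(\beta_k-\beta_i)y$. So the $i$th edge is a possibly empty subinterval $Y_i$ of $[-2,2]$, cut out by comparing $y$ with the numbers $(c_k-c_i)/(\beta_k-\beta_i)$. After truncation to $[-2,2]$, each of these numbers is locally Lipschitz in $(\sigma,a)$ with constant $O(1/d(a))$. The map $(q_0,q_1)\mapsto(\ell(\beta_i),y)$ preserves area. Hence the derivative of $|\Pi(\sigma)|$ with respect to $\sigma$ or $a$, denoted by a dot, is
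\[
\sum_i\pm\int_{Y_i}(\dot c_i-\dot\beta_iy)\,dy .
\]
It is bounded, and locally Lipschitz with constant $O(1/d(a))$, as required.

\subsection{Large $x$}
Let $x\geqslant4$, so that $\sigma\leqslant\frac14$. If $\kappa\in\{\sqrt3,2\}$ and $a>\frac13$, the first two constraints imply $1+q_0<4\sigma$ and $1-q_0<3\sigma$, so the polygon is empty. In all other cases, after exchanging $q_0$ and $q_1$ if necessary, the list is $(b\theta,b)$, $(1-b'\theta,-b')$ with $(b+b')\theta\leqslant1$, as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&(b,b')&\theta\\ \hline
\kappa=1,\ a<\frac13&(1,1)&\min\{3a,1-3a\}\\
\kappa=1,\ a>\frac13&(2,2)&\min\{3a-1,\frac32-3a\}\\
\kappa=\sqrt3,\ a<\frac13&(1,2)&a\\
\kappa=2,\ a<\frac13&(1,1)&\frac{3a}2
\end{array}
\]
With $X=1+q_0\geqslant0$ and $Y=1-q_1\geqslant0$ the constraints become
\[
X-b\theta(X+Y)<b(\sigma-2\theta),\qquad Y-b'\theta(X+Y)<b'(\sigma-2\theta).
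\]
Adding them shows that the polygon is empty unless $\theta<\sigma/2\leqslant\frac18$, and that then $X+Y<2$. So the conditions $X,Y\leqslant2$ are superfluous, and the polygon is a quadrilateral of area
\begin{equation}\label{6.1}
|\Pi(\sigma)|=\frac{bb'\,(\sigma-2\theta)_+^2}{2\big(1-(b+b')\theta\big)}\Big(\frac1{1-b\theta}+\frac1{1-b'\theta}\Big).
\end{equation}
Since $\theta\geqslant d(a)$, this gives (a) and (b) in the region $Lx\geqslant4$.

The integral of \eqref{6.1} over $0\leqslant\theta\leqslant\sigma/2$ is $bb'\sigma^3/6+O(\sigma^4)$. Summing over the cases, we find that $\kappa\overline W_\kappa(x)$ equals $\frac{10}9x^{-3}$, $\frac49x^{-3}$, $\frac49x^{-3}$ for $\kappa=1,\sqrt3,2$ respectively, up to $O(x^{-4})$. This is the first assertion of the lemma.

\subsection{Variation in $x$}
Where $d(a)>0$, the combinatorial type of $\Pi(\sigma)$ can change only when three of its lines become concurrent. Each such condition is polynomial in $(\sigma,a)$ and affine in $\sigma$. For a fixed type, the area is a quadratic polynomial in $\sigma$ whose coefficients are rational in $a$. Hence, for almost every $a$, the interval $K$ splits into $O(1)$ subintervals on which $U$ and its derivatives of order at most $2$ are polynomials in $1/x$ of bounded degree. The total variation of such a function is bounded by a constant times its supremum, which proves (c). \qed

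\end{document}
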